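\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bO}{\mathbb O}
\newcommand{\K}{\mathbb K}
\newcommand{\cH}{\mathcal H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Cl}{\mathrm{Cl}}

\title{Classification of complete cubic hypersurfaces\\ and q-map spaces of co-homogeneity one}
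\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine, in every dimension and with no assumption on the cubic potential, the complete projective special real manifolds whose automorphism group has co-homogeneity one. There are six types. Four are built from Clifford modules, and one of these contains continuous families. As a consequence we classify up to isometry the quaternionic K\"ahler manifolds of co-homogeneity one which the supergravity q-map produces from complete projective special real manifolds. The two series with reducible potential studied by Cort\'es, Dyckmanns, J\"ungling and Lindemann are the simplest members of the list, and the case which they left open is settled.
\end{abstract}
\tableofcontents

\section*{Introduction}

Let $h$ be a homogeneous cubic polynomial on $V=\R^{n+1}$, $n\ge1$. A \emph{projective special real manifold} with \emph{cubic potential} $h$ is a connected open subset $\cH$ of $\{h=1\}$ on which $-\frac13\partial^2h$ induces a Riemannian metric. Isomorphisms of such manifolds are linear maps, and the \emph{co-homogeneity} of $\cH$ is the least codimension of an orbit of its automorphism group. The \emph{q-map}, composed of the r-map \cite{DV} and the c-map \cite{FS}, turns $\cH$ into a quaternionic K\"ahler manifold $\bar N$ of dimension $4n+8$ and negative scalar curvature. This \emph{q-map space} is complete if $\cH$ is complete \cite{CHM}.

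Co-homogeneity zero was settled by de Wit and Van Proeyen \cite{DV}. Complete curves and surfaces are classified in \cite{CHM,CDL}. In arbitrary dimension, Cort\'es, Dyckmanns, J\"ungling and Lindemann proved the following, which we state in different coordinates.

\begin{Th}[{\cite{CDJL}}]\label{old}
The reducible potentials of complete projective special real manifolds are, up to linear transformations,
\[
\text{a) } c(ab-|y|^2),\quad \text{b) } x(xz-|y|^2),\quad \text{c) } c(ab-|y|^2-c^2),\quad \text{d) } x(x^2-|y|^2),
\]
where $y$ is a Euclidean vector variable. Each defines one isomorphism class, and a), b) are homogeneous. The isometry groups of the q-map spaces of d) have co-homogeneity one.
\end{Th}

They expected the last statement to hold for c) as well. Later, Alekseevsky, Marrani and Spiro \cite{AMS} obtained examples of co-homogeneity at most two from cubics which are invariant under the unipotent group of a special Vinberg cone. Another source of complete quaternionic K\"ahler manifolds of co-homogeneity one is the one-loop deformation of homogeneous c-map spaces \cite{CST,CGS}, which we do not consider here.

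We remove the assumption of reducibility and find all complete $\cH$ of co-homogeneity one. To state the result, let $A,B,C$ be Euclidean vector spaces and $t:A\times B\times C\to\R$ a trilinear form. On $\R^3\oplus A\oplus B\oplus C$ put
\[
h_t=abc-a|\al|^2-b|\be|^2-c|\ga|^2+2t(\al,\be,\ga).
\]
Elements of two of the spaces have a product in the third, written in either order and defined by $\ip{\al\be,\ga}=\ip{\be\ga,\al}=\ip{\ga\al,\be}=t(\al,\be,\ga)$. Isomorphisms of trilinear forms are triples of linear isometries. Two forms with the same $B$ have an obvious direct sum.

We call $t$ an \emph{orthogonal multiplication} if $|\al\be|=|\al||\be|$ identically. If also $|\be\ga|=|\be||\ga|$, we call it a \emph{Clifford module} $S$ over $B$ and write $S^+=A$, $S^-=C$, $h_S=h_t$. Indeed, $S^+\oplus S^-$ is then a graded module over the Clifford algebra $\Cl(B)$ with relations $\be^2=|\be|^2$. For $B=0$ the spaces $S^\pm$ are arbitrary. The $h_S$ are potentials of homogeneous manifolds \cite{DV}.

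Let $\tau:\Cl(B)\to\R$ be the scalar part. The \emph{square} of a unit vector $s\in S^+$ is the element $\varphi_s\in\Cl(B)$ with $\ip{xs,s}=\tau(x\varphi_s)$ for all $x$. A \emph{pure spinor} is a non-zero element of $S^+\otimes\bC$ annihilated by an isotropic subspace of $B\otimes\bC$ of dimension $\frac12\dim B$.

\begin{Th}\label{main}
A complete projective special real manifold has co-homogeneity one if and only if it is isomorphic to the manifold defined by one of the following potentials. Here $S$ is a Clifford module over $B$.
\begin{enumerate}[I)]
\item $x(x^2-|y|^2)$, $y\in\R^n$.
\item $h_S-c^3$, where $S\ne0$ or $B=0$.
\item The determinant on $\{X\in\mathrm{Herm}_3(\K)\mid X_{33}=X_{11}+X_{22}\}$, $\K=\R,\bC,\bH,\bO$.
\item $h_S-c|y|^2$, where $y\in\R^k$, $k\ge1$, $B\ne0$ and $S\neq0$.
\item $h_{S\oplus t'}$, where $S\ne0$ and $t':A'\times B\to B$ is one of the scalar multiplications
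\[
\R\times\R^l,\quad \bC\times\bC^l\quad(l\ge3),\qquad \mathrm{Im}\,\bH\times\bH^l,\quad \bH\times\bH^l\quad(l\ge2),
\]
or one of the Clifford multiplications $\R^5\times\R^8\to\R^8$, $\R^9\times\R^{16}\to\R^{16}$.
\item The restriction of $h_S$ to $\{\al\perp W\}$, where $W\subset S^+$, $\dim W<\dim B<\dim S^+$, and $W$ is spanned either by the real and imaginary parts of a pure spinor, or by a unit vector $s$ such that the stabilizer of $\varphi_s$ in $\SO(B)$ is transitive on the unit sphere of $B$.
\end{enumerate}
Manifolds of different types are not isomorphic. Two manifolds of the same type are isomorphic if and only if their defining data are.
\end{Th}

The component of $\{h=1\}$ meant here contains $(1,0)$ in I) and consists of positive definite matrices in III). In the other cases its cone contains the point with $(a,b,c)=(2,2,1)$ and all other coordinates zero. Lemma \ref{spinors} constructs all pairs $(S,s)$ in VI) from compact convex sets of invariant elements of $\Cl(B)$.

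The series d) of Theorem \ref{old} is type I), and c) is type II) with $B=S^+=0$. All other potentials in Theorem \ref{main} are irreducible. Those of type II) with $B\neq0$ belong to the class of invariant cubics considered in \cite{AMS}. Those of type III) are non-compact real forms of Cartan's isoparametric cubics.

\begin{Th}\label{qk}
Let $\cH$ be a complete projective special real manifold. The isometry group of its q-map space has co-homogeneity one if and only if $\cH$ occurs in Theorem \ref{main}. Non-isomorphic members of that list have non-isometric q-map spaces.
\end{Th}

In particular, the expectation of \cite{CDJL} about the series c) is correct. Section \ref{example} describes a one-parameter family of pairwise non-isometric examples of dimension $92$.

The proof of Theorem \ref{main} occupies Section 1. Convexity reduces the problem to three normal forms for $h$, whose infinitesimal automorphisms can be computed. The main case leads to a classification problem for orthogonal multiplications, which we solve in Section \ref{orth}. Theorem \ref{qk} is deduced in Section 2 by studying Killing fields, with no curvature computation.

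\section{Classification of complete projective special real manifolds of co-homogeneity one}

Throughout, $\cH$ is complete, $U=\R^{>0}\cH$, and $H$ is the symmetric trilinear form with $H(v,v,v)=h(v)$. We denote by $G$ the identity component of $\mathrm{Aut}(\cH)$ and by $\fg$ its Lie algebra. Elements of $\fg$ are described by the variations $\delta$ of the coordinates, omitting those which vanish.

\subsection{Convexity and normal forms}

By \cite[Thm.\ 1.1]{L1}, the complete manifolds are, up to isomorphism, the components through $(1,0)$ of the level sets $\{x^3-x|y|^2+P(y)=1\}$, where $P$ is a cubic with $|P(y)|\le\frac2{3\sqrt3}|y|^3$. This inequality says that the potential has only real roots in $x$. Thus a component of $\{h=1\}$ is a complete projective special real manifold if and only if it contains a point $p$ such that $\partial^2h_p$ is non-degenerate and all polynomials $s\mapsto h(v+sp)$ have only real roots. G\aa rding's theory \cite{G} then gives the following.
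\begin{enumerate}
\item[(P1)] $U$ is a convex component of $\{h>0\}$. For $p\in\bar U$ and $v\in V$ the polynomial $s\mapsto h(v+sp)$ is zero or has only real roots.
\item[(P2)] For $p\in U$ the form $H(p,\cdot,\cdot)$ has signature $(1,n)$. In particular, $H(p,v,v)<0$ if $v\ne0$ and $H(p,p,v)=0$.
\item[(P3)] $H\ge0$ on $\bar U^3$, so $\bar U$ lies in the closed future cone of $H(p,\cdot,\cdot)$ for $p\in U$. Hence $\bar U$ contains no line, and $H(p,u,w)>0$ for linearly independent $u,w\in\bar U$.
\end{enumerate}
Since $U$ contains no line, we also have:
\begin{enumerate}
\item[(P4)] If $X^2=0$ and $e^{sX}U=U$ for all $s$, then $X=0$.
\end{enumerate}
The closed linear group $G$ preserves the metric $-\partial^2\log h$ on $U$, so it acts properly. By the slice theorem, the co-homogeneity of $\cH$ is that of the slice representation at any point. If it is one, orbits of higher codimension are isolated. This yields:
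\begin{enumerate}
\item[(P5)] Let $\cH$ have co-homogeneity one, and let $\Sigma\subset\cH$ be a submanifold with $T_p\Sigma\not\subset\fg p$ for all $p\in\Sigma$. Then $\fg p$ is a hyperplane of $T_p\cH$ for some $p\in\Sigma$.
\end{enumerate}

The group $G$ is the identity component of a real algebraic group. The maximal abelian subalgebras $\fa\subset\fg$ consisting of real diagonalizable elements are therefore conjugate under $G$, cf.\ \cite{M}. We call $\dim\fa$ the \emph{rank} of $\cH$.

A trilinear form is \emph{contractive} if $|t(\al,\be,\ga)|\le|\al||\be||\ga|$. For such a form
\begin{equation}\label{eq}
|\al\be|=|\al||\be|\iff\be(\be\al)=|\be|^2\al\iff\al(\al\be)=|\al|^2\be,
\end{equation}
and likewise for the other pairs of spaces. So this condition is linear in each variable when the other is fixed. If it holds for all $\be$ in a subspace, we say that $\al$ is \emph{isometric} on that subspace.

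\begin{Lem}\label{contr}
The component $\cH_t$ of $\{h_t=1\}$ through $e=(1,1,1,0,0,0)$ is a complete projective special real manifold if and only if $t$ is contractive. All potentials in Theorem \ref{main} define complete projective special real manifolds.
\end{Lem}
\begin{proof}
The Hessian at $e$ is non-degenerate. Let $t$ be contractive and $v=(a,b,c,\al,\be,\ga)$. There is a complex Hermitian matrix $X$ with diagonal $a,b,c$ such that $X_{23},X_{31},X_{12}$ have moduli $|\al|,|\be|,|\ga|$ and their product has real part $t(\al,\be,\ga)$. Then $h_t(v+se)=\det(X+s)$ has only real roots. Conversely, for $a=b=c=0$ and unit vectors $\al,\be,\ga$ this polynomial is $s^3-3s+2t(\al,\be,\ga)$, whose roots are real only if $|t(\al,\be,\ga)|\le1$.

Types IV)--VI) come from orthogonal multiplications, which are contractive. Type I) has $P=0$. By (P1) and (P2) the criterion for completeness passes to linear subspaces which meet $U$. This covers III), and also II), which is the section $y=c$ of $h_S-cy^2$.
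\end{proof}

\begin{Prop}\label{normal}
If the rank is at least two, then $\cH\cong\cH_t$ for a contractive $t$. If the rank is one, then one of the following holds.
\begin{enumerate}
\item[(N1)] $\cH$ is the section of some $\cH_t$, with $t$ contractive, by a hyperplane $c=\ip{\ga_0,\ga}$, $|\ga_0|=1$.
\item[(N2)] $V=\R\oplus\Psi\oplus Z$ and $h=a\,q(z)-\Gamma(z)(\psi,\psi)$. Here $q$ has signature $(1,\dim Z-1)$, and $\Gamma(z)$ is linear in $z$ and positive definite on the future cone $L$ of $q$. Moreover, $U\cap\{\psi=0\}=\{a>0,\ z\in L\}$.
\end{enumerate}
\end{Prop}
The polynomials (N2) appear, in other coordinates, as the limit polynomials of \cite{L2}.
\begin{proof}
Let $0\ne\Lambda\in\fg$ be real diagonalizable, with eigenspaces $V_\la$ and extreme eigenvalues $\la_+>\la_-$. Then $H(V_\la,V_\mu,V_\nu)=0$ unless $\la+\mu+\nu=0$. Choose $p\in U$ whose components $u\in V_{\la_+}$ and $w\in V_{\la_-}$ are non-zero. They lie in $\bar U$, being limits of positive multiples of $e^{s\Lambda}p$. By (P3) the form $\ell=H(u,w,\cdot)$ is positive on $U$, so $\la_0=-\la_+-\la_-$ is an eigenvalue. Changing the sign of $\Lambda$, we may assume $\la_0\ge0$.

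\emph{Case 1: $\la_0=\la_+$.} Normalize $\la_+=2$, $\la_-=-4$. As $h(u+w)=3\ell(u)=3\ell(p)>0$, the point $e=u+w$ lies in $U$. The space $V_{-4}$ is isotropic for $H(e,\cdot,\cdot)$, hence a line. If $0\ne v\in V_\la$ with $\la\ne2,-4$, then $H(e,e,v)=0$. So $H(e,v,v)<0$, which forces $\la=-1$. Thus $h$ has the shape (N2) with $Z=V_2$ and $\Psi=V_{-1}$. Applying (P2) at $e$ to $z\in Z$ with $q(u,z)=0$ gives the signature of $q$. Then (P1) gives $U\cap\{\psi=0\}$, and (P2) at $w+z$ gives $\Gamma(z)>0$ for $z\in L$.

In the remaining cases $\la_0<\la_+$, so $-2\la_\pm$ are not eigenvalues. Hence $V_{\la_\pm}$ are isotropic lines, $H(u,u,\cdot)=H(w,w,\cdot)=0$ and $dh_{u+w}=6\ell\ne0$. Near $u+w$ the cone $U$ therefore coincides with $\{h>0\}$. We pick $v_0\in V_{\la_0}$ with $\ell(v_0)>0$ and $e=u+w+v_0\in U$.

\emph{Case 2: $0<\la_0<\la_+$.} Here $h(au+bw+cv_0)=6\ell(v_0)abc$. So the positive octant lies in $U$, and we may rescale $v_0$ to have $6\ell(v_0)=1$. The form $H(v_0,v_0,\cdot)$ is non-negative on $U$ and vanishes at $e$, hence is zero. The common kernel $V'$ of $H(u,w,\cdot)$, $H(u,v_0,\cdot)$, $H(w,v_0,\cdot)$ is a $\Lambda$-invariant complement of the span of $u,w,v_0$. By (P2) at $e$, the eigenvalues on $V'$ are among $-\la_+/2$, $-\la_-/2$, $-\la_0/2$. Call the eigenspaces $A,B,C$. As $\la_+,\la_-,\la_0$ are distinct and non-zero, the only possible monomials are those of $h_t$. The quadratic forms on $A,B,C$ are positive by (P2), and $t$ is contractive by Lemma \ref{contr}.

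\emph{Case 3: $\la_0=0$.} Normalize $\la_\pm=\pm2$. By (P2) at $e$ all other eigenvalues lie in $\{0,\pm1\}$, and
\[
h=ab\,c(x)+f(x)-a|\al|^2-b|\be|^2+2t(\al,\be,x),\qquad x\in V_0,
\]
with $c=6\ell$ and $f$ cubic. By (P1), $h(x+s(u+w))=c(x)s^2+f(x)$ has real roots, so $f\le0$ on $\{c>0\}$. Since $f$ is odd, $f=-cQ$ with a quadratic form $Q\ge0$. The connected set given by $\al=\be=0$, $a,b,c>0$, $ab>Q(x)$ lies in $U$. Applying (P2) at its points to vectors of $A\oplus B$, we obtain $|t(\al,\be,x)|^2\le|\al|^2|\be|^2Q(x)$. Hence $h$ is constant in the directions of $\ker Q\cap\ker c$, and this space is zero. If $\ker Q\ne0$, then $h=h_t$ with $C=\ker c$. Otherwise $Q$ is a Euclidean structure on $C=V_0$, and a rescaling of $c$, $Q$ and $a$ gives (N1).

Every $\cH_t$ has rank at least two, because $h_t$ is preserved by
\begin{equation}\label{torus}
\delta(a,b,c,\al,\be,\ga)=(2\epsilon_1a,2\epsilon_2b,2\epsilon_3c,-\epsilon_1\al,-\epsilon_2\be,-\epsilon_3\ga),\qquad\textstyle\sum\epsilon_i=0.
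\end{equation}
Finally, if Case 2 occurs for no $\Lambda\in\fa$, the ratios of the weights of $\fa$ take only finitely many values. The weights are then proportional, and $\dim\fa\le1$.
\end{proof}

\subsection{Manifolds of rank zero}

\begin{Prop}\label{rank0}
The manifolds of rank zero and co-homogeneity one are those of type I).
\end{Prop}
\begin{proof}
In type I) the group $G$ preserves both factors of $h$ up to scale, hence fixes $(1,0)$. So $G=\SO(n)$, as required.

Conversely, rank zero means that $G=K\ltimes N$ with $K$ compact and $N$ unipotent. If a unipotent group $e^{sX}$ preserves a closed cone, then for $v\neq0$ in the cone the leading coefficient of $e^{sX}v$ is a fixed vector in the cone. Using this along a flag of ideals of the Lie algebra of $N$ and averaging over $K$, we find a $G$-fixed $u\in\bar U\setminus\{0\}$. The dual cone gives in the same way an invariant linear form $\ell$, positive on $U$. The non-zero quadratic form $q=H(u,\cdot,\cdot)$ is invariant too. Generic orbits in $U$ have codimension two, so $dh\wedge dq\wedge d\ell=0$. We claim that $h$ is reducible. Then Theorem \ref{old} applies, and a), b), c) have positive rank.

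Suppose $q\notin\R\ell^2$, and restrict to the complex affine hyperplane $\{\ell=1\}$, where $dh\wedge dq=0$. If $q$ is a polynomial in one affine function there, then so is $h$. Hence $n=1$ and $h$ is reducible. Otherwise a generic level set $\{q=\la\}$ is a smooth irreducible quadric, on which $h$ is constant. Then $h=\mu+(q-\la)f$ with $f$ affine, and $df\wedge dq=0$ makes $f$ constant. So $\ell$ divides $h$.

Suppose $q=\kappa\ell^2$. Then $u\notin U$ by (P2), so $\kappa\ell(u)^2=h(u)=0$. For $p\in U$, $v\in\ker\ell$ and $s>0$, the polynomial
\[
r\mapsto h(p+su+rv)=h(p+rv)+3s\kappa\ell(p)^2
\]
has only real roots by (P1). For large $s$ this excludes degree three. So $h(v)=0$, and again $\ell$ divides $h$.
\end{proof}

\subsection{Manifolds of rank one}

\begin{Prop}\label{N1}
The manifolds (N1) have rank one. Those of co-homogeneity one are exactly the manifolds of types II) and III).
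\end{Prop}
\begin{proof}
We have $h=c(ab-|\ga|^2)-a|\al|^2-b|\be|^2+2t(\al,\be,\ga)$ with $c=\ip{\ga_0,\ga}$. Put $C'=\ga_0^\perp$. By symmetry we may assume $\dim B\le\dim A$. Let $\Lambda\in\fg$ act on $b,\al,\ga,\be,a$ with weights $2,1,0,-1,-2$. By (P4), $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$.

The even part of $\fg$ acts on $\{\al=\be=0\}$ and preserves the factors $c$ and $ab-|\ga|^2$ up to scale. As the covector $c$ is not isotropic, it annihilates both. It follows that $\fg_0$ is spanned by $\Lambda$ and skew-symmetric maps of $A$, $B$, $C'$. So the rank is one.

Let $\Sigma\subset\cH$ be the surface $\al=\be=0$, $\ga=c\ga_0$. For $p\in\Sigma$ the form $c$ vanishes on $\fg p$ but not on $T_p\Sigma$. By (P5), the co-homogeneity is one if and only if, for some $p\in\Sigma$,
\begin{equation}\label{cond}
\fg_2p+\fg_{-2}p=C',\qquad \fg_1p+\fg_{-1}p=A\oplus B.
\end{equation}
Comparing coefficients in $\delta h=0$ shows that $\fg_2$ consists of the maps $\delta b=2\ip{\ga_1,\ga}$, $\delta\al=\be\ga_1$, $\delta\ga=a\ga_1$, where $\ga_1\in C'$ is isometric on $B$. For $\fg_{-2}$ the parameter must be isometric on $A$, and it is then isometric on $B$ because $\dim B\le\dim A$. So the first condition in \eqref{cond} says that all of $C'$ is isometric on $B$.

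An endomorphism of weight one has the form $\delta b=2\ip{\al_0,\al}$, $\delta\al=M'\ga$, $\delta\ga=M\be$, $\delta\be=a\be_0$. It annihilates $h$ if and only if $M'\ga=c\al_0+\be_0\ga$ and
\begin{gather}
\ip{\ga_0,M\be}=2\ip{\be_0,\be},\qquad \be(M\be)=|\be|^2\al_0,\label{g1a}\\
\ip{\be_0\ga,\be\ga}-\ip{\be_0,\be}|\ga|^2=c\,\ip{\ga,M\be-\al_0\be}.\label{g1b}
\end{gather}
For $\be=\be_0$ the left side of \eqref{g1b} is non-positive. Hence, for some $\kappa\ge0$,
\[
M\be_0-\al_0\be_0=-\kappa\ga_0,\qquad \be_0(\be_0\ga)=|\be_0|^2\ga-\kappa\ip{\ga_0,\ga}\ga_0 .
\]
Inserting $\ga=M\be_0$ and using \eqref{g1a} gives $3\kappa|\be_0|^2=0$. So $\be_0$ is isometric on $C$. By \eqref{eq} the left side of \eqref{g1b} now vanishes for all $\be$, whence $M\be=\al_0\be$. Thus $\fg_1$ is parametrized by those $\al_0\in A$ which are isometric on $B$ and for which $\be_0=\frac12\al_0\ga_0$ is isometric on $C$. Exchanging $A$ and $B$ gives $\fg_{-1}$.

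Assume \eqref{cond}. For dimension reasons every element of $A$ and of $B$ is a parameter, so $t$ is an orthogonal multiplication. If $t(\cdot,\cdot,\ga_0)=0$, then $(A,C')$ is a Clifford module $S$ and $h=h_S-c^3$. This is type II), since $\dim B\le\dim A$ means that $S\ne0$ or $B=0$. Otherwise some $\be_0$ is non-zero, so $\dim C\le\dim A$, and symmetrically $\dim C\le\dim B$. All three dimensions are then equal. By Hurwitz's theorem, $t$ is the multiplication of some $\K$ with $\ga_0=1$, and $h_t$ is the determinant on $\mathrm{Herm}_3(\K)$. Our hyperplane $X_{33}=\mathrm{Re}\,X_{12}$ is orthogonal to a non-degenerate indefinite real symmetric matrix. So $\mathrm{SL}(3,\R)$ moves it to the hyperplane in III).

Conversely, the first condition in \eqref{cond} holds in both types. In II) we have $\fg_1p=A$ and $\fg_{-1}p=B$. In III) we have $\fg_1p=\{(3c\al,a\,\al\ga_0)\mid\al\in A\}$ and $\fg_{-1}p=\{(b\al,3c\,\al\ga_0)\mid\al\in A\}$. These span $A\oplus B$ when $ab\ne9c^2$.
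\end{proof}

\begin{Prop}\label{N2}
No manifold (N2) of rank one has co-homogeneity one.
\end{Prop}
\begin{proof}
Suppose there is one. Then $j=\dim Z-1\ge1$, since $j=0$ is the homogeneous series b). We shall show that $h$ has the form $h_t$, which contradicts the rank.

Let $\Lambda$ be as in Case 1 of Proposition \ref{normal}. By (P4) it defines a grading $\fg=\fg_-\oplus\fg_0\oplus\fg_+$. Elements of $\fg_+$ have the form $\delta\psi=Mz$, $\delta a=2\eta(\psi)$, where
\begin{equation}\label{gplus}
\Gamma(z)(Mz,\cdot)=q(z)\,\eta .
\end{equation}
Elements of $\fg_-$ have the form $\delta\psi=a\xi$, $\delta z=M'\psi$, where $q(z,M'\psi)=\Gamma(z)(\xi,\psi)$ and $\Gamma(M'\psi)(\psi,\psi)=0$. Let $\Xi\subset\Psi$ be the space of all these $\xi$. Setting $\psi=\xi$ we see that
\begin{equation}\label{null}
\text{the covector }z\mapsto\Gamma(z)(\xi,\xi)\text{ is isotropic for every }\xi\in\Xi.
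\end{equation}

Since the rank is one, the connected centralizer of $\Lambda$ is $e^{\R\Lambda}\times(K\ltimes N)$ with $K$ compact and $N$ unipotent. The group $K\ltimes N$ preserves $q$ and $\Gamma$ and acts on the hyperbolic space $L/\R^{>0}$. If $N$ acts trivially on $Z$, it has a fixed point. Otherwise it preserves the horospheres about the unique fixed point of $N$ at infinity. In either case it has no open orbit. So (P5) applies to $\Sigma=\cH\cap\{\psi=0\}$. It gives a point $p=(a,0,z)$ such that the orbit of $[z]$ is a hypersurface in $L/\R^{>0}$ and
\begin{equation}\label{span}
\Psi=\fg_+p+\Xi .
\end{equation}

\emph{Case 1: $j\ge2$ and $N$ acts trivially on $Z$.} Write $q=z_0^2-|z'|^2$, where $K$ fixes $z_0$ and is transitive on the sphere $|z'|=1$. Using $\Gamma(1,0)$ as scalar product, write $\Gamma(z)=z_0+\Gamma'(z')$. The symmetric operator $\Gamma'(z')$ has norm at most $|z'|$. Put
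\[
\Psi_0=\{\eta\mid\Gamma'(z')^2\eta=|z'|^2\eta\text{ for all }z'\}.
\]
Equation \eqref{gplus} forces $Mz=z_0\eta-\Gamma'(z')\eta$ and $\eta\in\Psi_0$. So $\fg_+p\subset\Gamma(z)^{-1}\Psi_0$.

Suppose $\Xi\neq0$. By \eqref{null}, the equation $\ip{\Gamma'(z')\xi,\xi}=\ip{f(\xi),z'}$ defines a map $f$ from the unit sphere of $\Xi$ to $S^{j-1}$. It is $K$-equivariant, hence a fibre bundle. Its fibre over $z'$ is the unit sphere of $\Xi_{z'}=\Xi\cap\ker(\Gamma'(z')-1)$. The complement of this fibre is a bundle over a contractible space, so it is homotopy equivalent to a fibre. It also retracts onto the unit sphere of $\Xi\cap\Xi_{z'}^\perp$. Therefore $\dim\Xi=2\dim\Xi_{z'}$ and $\Xi=\Xi_{z'}\oplus\Xi_{-z'}$.

So in any case $\Gamma(z)\Xi=\Xi\subset\Psi_0$, and \eqref{span} gives $\Psi_0=\Psi$. For an orthonormal basis $(e_i)$ of $\R^j$, the $\Gamma'(e_i)$ are then anticommuting involutions. In the coordinates $b,c=z_0\pm z_1$, with $\Psi$ split into the eigenspaces of $\Gamma'(e_1)$, the potential has the form $h_t$.

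\emph{Case 2: $j=1$, or $N$ acts non-trivially on $Z$.} Now $N$ is transitive on the horospheres, because $K$ has a fixed point in each of them. (For $j=1$ they are points.) Write $z=(b,c,\al)$ and $q=bc-|\al|^2$, where $N$ fixes the vector $\partial_b$ and the form $c$. Put $C=\ker\Gamma(\partial_b)$. For $0\neq\ga\in C$, the form $z\mapsto\Gamma(z)(\ga,\ga)$ is positive on $L$ and vanishes at $\partial_b$. So it equals $c|\ga|^2$ for a Euclidean norm on $C$. Let $B$ be the $\Gamma(\partial_c)$-orthogonal complement of $C$. For $\psi=\be+\ga$ we get
\[
\Gamma(b,c,0)(\psi,\psi)=b|\be|^2+c|\ga|^2+c\ip{R\be,\be},\qquad R\ge0 .
\]
The unipotent group $N$ preserves Euclidean norms on $C$ and on $\Psi/C$, so it acts trivially on both. Moving $z\in L$ to $(b-|\al|^2/c,c,0)$, we find a linear map $T_z:B\to C$ with
\[
\Gamma(z)(\psi,\psi)=(b-|\al|^2/c)|\be|^2+c|\ga+T_z\be|^2+c\ip{R\be,\be}.
\]
This expression is linear in $z$. Hence $cT_z\be=-\al\be$ for a bilinear product, and $|\al\be|=|\al||\be|$. Thus $h=h_t-c\ip{R\be,\be}$ with an orthogonal multiplication $t$.

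Using $N$, we may assume $\al=0$ at $p$. For $\al=0$, the $B$-component of $Mz$ in \eqref{gplus} is $bc(b+cR)^{-1}\eta_B$. This is linear in $(b,c)$ only if $R\eta_B=0$. So $\fg_+p\subset\ker R\oplus C$. For $\xi=\be+\ga\in\Xi$, condition \eqref{null} reads $|\be|^2(|\ga|^2+\ip{R\be,\be})=|\be\ga|^2$. As $|\be\ga|\le|\be||\ga|$, it gives $R\be=0$. Now \eqref{span} implies $R=0$.
\end{proof}

\subsection{Manifolds of rank two}

Let $t$ be contractive. After a permutation we may assume $\dim B\le\dim A\le\dim C$. Let $C_0\subset C$ be the subspace of vectors which are isometric on $B$, and let $C_1=C_0^\perp$. From now on $K$ is the identity component of $\mathrm{Aut}(t)$.

\begin{Prop}\label{rank2}
$\cH_t$ has rank two. It has co-homogeneity one if and only if $t$ is an orthogonal multiplication, $B\ne0$, $\dim A<\dim C$, and $K$ acts on $C_1$ with co-homogeneity one.
\end{Prop}
\begin{proof}
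Let $\fa$ be the algebra \eqref{torus}. Its weights on $\mathfrak{gl}(V)$ are among $0$, $\epsilon_i-\epsilon_j$, $2(\epsilon_i-\epsilon_j)$ and $\pm3\epsilon_i$. The last two kinds do not occur in $\fg$, by (P4). The zero weight space of $\fg$ is $\fa\oplus\mathrm{Lie}\,K$, so the rank is two. Comparing coefficients, we see that the weight space of $\epsilon_2-\epsilon_3$ consists of the maps
\[
\delta b=2\ip{\al_0,\al},\quad\delta\al=c\al_0,\quad\delta\ga=\al_0\be,\qquad\al_0\text{ isometric on }B.
\]
The other five weight spaces arise by permutation. If a non-zero vector is isometric on the larger of the other two spaces, these have equal dimension and the vector is isometric on both. Hence $\fg e=\fa e\oplus A_0\oplus B_0\oplus C_0$, where $A_0$ consists of the vectors isometric on $B$, and $B_0$ of those isometric on $A$. The slice at $e$ is $A_0^\perp\oplus B_0^\perp\oplus C_1$.

The isotropy algebra is spanned by $\mathrm{Lie}\,K$ and the differences of opposite weight vectors with the same parameter. Such a difference with parameter $0\ne\ga\in C_0$ exists only if $\dim A=\dim B$. Modulo $\R^3$, it maps $A$ to $B$ and $B$ to $A$ by multiplication with $\pm\ga$, and it annihilates $C$. The others behave analogously.

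Assume that the co-homogeneity is one and that $t$ is not an orthogonal multiplication. Then $A_0^\perp$ and $B_0^\perp$ are both non-zero. The isotropy orbit of $0\ne\al\in A_0^\perp$ is a whole sphere, so its tangent space contains $B_0^\perp$. Therefore $\dim A=\dim B$ and $B=B_0+\al C_0$. But $\al$ is isometric on $B_0$ and on $C_0$, hence by \eqref{eq} also on $\al C_0$. So $\al\in A_0$, a contradiction.

For an orthogonal multiplication the slice is $C_1$. It is non-zero exactly when $B\ne0$ and $\dim A<\dim C$. In that case the only differences are those with parameter in $C_0$, and they annihilate $C_1$.
\end{proof}

\subsection{Classification of the orthogonal multiplications}\label{orth}

We use two classical results. By Hurwitz and Radon, see \cite{S}, an orthogonal multiplication $\R^j\times\R^k\to\R^k$ exists if and only if $j\le8r+2^i$, where $k$ is an odd multiple of $2^{4r+i}$ and $0\le i\le3$. It is unique up to isomorphism if $4\nmid j$. By Montgomery, Samelson and Borel, see \cite[7.13]{B}, a compact connected subgroup of $\SO(k)$, $k\ge3$, which is transitive on the unit sphere contains one of the transitive groups
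\begin{equation}\label{list}
\begin{gathered}
\SO(k)\ (k\text{ odd}),\qquad \SU(l)\ (k=2l,\ l\text{ odd}),\qquad\Sp(l)\ (k=4l),\\
\mathrm G_2\ (k=7),\qquad\Spin(9)\ (k=16).
\end{gathered}
\end{equation}
Apart from $\R^k$, the only non-trivial irreducible real modules of dimension at most $k$ of their Lie algebras are the \emph{vector modules} $\R^3$, $\R^5$, $\R^9$ of $\Sp(1)=\Spin(3)$, $\Sp(2)=\Spin(5)$, $\Spin(9)$.

\begin{Prop}\label{mult}
If $\cH_t$ has co-homogeneity one, then $h_t$ is of type IV) or V), or $t$ is the restriction of a Clifford module $S$ to $A=W^\perp\subset S^+$, where
\begin{equation}\label{W}
\dim W\in\{1,2\},\qquad\dim W<\dim BW=\dim B<\dim S^+ .
\end{equation}
\end{Prop}
\begin{proof}
Proposition \ref{rank2} applies. Put $m=\dim B$, $k=\dim C_1$ and $d=\dim C-\dim A>0$. For $\be\ne0$ let
\[
D_\be=\{\ga\in C\mid\be\ga=0\}=(\be A)^\perp,\qquad E_\be=\be C_1\subset A .
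\]
By \eqref{eq} we have $C_0\subset\be A$, so $D_\be$ is a $d$-dimensional subspace of $C_1$. For $|\be|=1$, multiplication by $\be$ maps $D_\be^\perp$ isometrically onto $A$. Thus $E_\be=(\be C_0)^\perp$ has dimension $k-d$. If $d=k$, then $BC_1=0$ and $(A,C_0)$ is a Clifford module, which is type IV). From now on $d<k$. Then $k\ge2$, and $K$ is transitive on the unit sphere of $C_1$.

Define a bilinear map $\omega:B\times B\to\mathrm{Hom}(C_1,C_0)$ by $\ip{\omega(\be,\be')\ga,\ga'}=\ip{\be\ga,\be'\ga'}$. It is skew-symmetric because $E_\be\perp\be C_0$. Consequently
\begin{equation}\label{omega}
\omega(\be,\be')\text{ vanishes on }D_\be+D_{\be'},\qquad \omega(\be,\be')=0\iff E_\be=E_{\be'} .
\end{equation}
The first statement shows that $B\ga\subset E_\be$ for $\ga\in D_\be$.

\emph{Step 1: $m=k$.} By transitivity every unit vector $\ga\in C_1$ lies in some $D_\be$. Multiplication by $\ga$ is a contraction, so for an orthonormal basis $(\be_i)$ of $B$
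\begin{equation}\label{trace}
\sum_i|\be_i\ga|^2\le\dim B\ga\le k-d .
\end{equation}
Summing over an orthonormal basis of $C_1$ gives $m(k-d)\le k(k-d)$, that is, $m\le k$.

A subgroup of $K$ which preserves a line $\R\be$ preserves $D_\be$, so it is reducible on $C_1$. For $k=2$ this proves $m=2$. For $k\ge3$ choose a connected subgroup $K'\subset K$ which acts on $C_1$, with finite kernel, as one of the groups \eqref{list}. It fixes no non-zero vector of $B$. So $B$ is isomorphic to $C_1$ or is a vector module. In the latter case the stabilizer of a line is irreducible on $C_1$. Indeed, for $\Sp(1)$ it contains the quaternion group. For $\Spin(5)$ and $\Spin(9)$ it exchanges the two inequivalent half-spin modules of $\Spin(4)$ and $\Spin(8)$, respectively. Hence $B\cong C_1$ as $K'$-modules.

Thus $m=k$, and equality holds in \eqref{trace}. So $B\ga=E_\be$ for $0\ne\ga\in D_\be$, and therefore
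\begin{equation}\label{meet}
D_\be\cap D_{\be'}\ne0\ \Longrightarrow\ E_\be=E_{\be'} .
\end{equation}

\emph{Step 2: $E_\be=E$ does not depend on $\be$.} Then $t=S\oplus t'$, where $S=(E^\perp,C_0)$ is a Clifford module and $t':E\times B\to C_1$. Since $j=\dim E<m\le\dim A$, we have $S\ne0$. For $j=1$ the product $t'$ is $\R\times\R^m\to\R^m$. Let $j\ge2$, so that $k\ge3$. If $K'$ acts trivially on $E$, then $E$ is a subspace of $\mathrm{Hom}_{K'}(B,C_1)$, which is $\bC$ or $\bH$. Up to isomorphism $t'$ is then scalar multiplication by $\bC$, $\mathrm{Im}\,\bH$ or $\bH$. Otherwise $E$ contains a vector module. Then $(j,k)$ is one of $(3,4)$, $(5,8)$, $(6,8)$, $(7,8)$, $(9,16)$, and it determines $t'$.

For $(j,k)=(1,2),(2,4),(3,4),(6,8),(7,8)$, the product $t'$ is the restriction of the multiplication of $\bC$, $\bH$ or $\bO$ to a subspace of codimension one or two in the first factor. So $t$ is as in \eqref{W}. The remaining cases form type V).

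\emph{Step 3: $E_\be$ depends on $\be$.} Choose $\be,\be'$ with $E_\be\ne E_{\be'}$. By \eqref{meet} and \eqref{omega}, the sum $D_\be+D_{\be'}$ is direct and is a proper subspace of $C_1$. So $2d<k$, and in particular $k\ge3$. Identify the Euclidean $K'$-modules $B$ and $C_1$. Put $\mathbb F=\R,\bC,\bH,\R,\bO$ for the five entries of \eqref{list}, and let $F_\be$ be the $\mathbb F$-line through $\be$. The stabilizer $K'_\be$ acts trivially on $F_\be$, except that for $\mathbb F=\bO$ this line has irreducible summands of dimensions $1$ and $7$. The module $F_\be^\perp$ is zero or irreducible of dimension at least $k/2$, and it does not occur in $F_\be$. Since $D_\be$ is $K'_\be$-invariant, $D_\be\subset F_\be$.

Suppose $d\ge3$. Then $\mathbb F=\bH$, or $\mathbb F=\bO$ and $d=7$. In both cases $2d>\dim\mathbb F$. By \eqref{meet} and \eqref{omega}, $\omega$ vanishes on every $\mathbb F$-line. For $\mathbb F=\bH$, polarization gives $\omega(J_i\be,\be')=\omega(\be,J_i\be')$ for the three complex structures. Then
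\[
\omega(J_3\be,\be')=\omega(J_1J_2\be,\be')=\omega(\be,J_2J_1\be')=-\omega(J_3\be,\be'),
\]
so $\omega=0$. For $B=\bO^2$, any $x,y\in\bO$ lie in a quaternion subalgebra $\bH$, and the lines of $\bH^2$ are contained in lines of $\bO^2$. So $\omega((x,0),(0,y))=0$, and again $\omega=0$. This contradicts \eqref{omega}.

Hence $d\le2$, and $D_\be$ is fixed pointwise by $K'_\be$. It follows that $D_\be=W\be$ for a $d$-dimensional subspace $W$ of the division algebra $\mathrm{End}_{K'}(B)$, first for one $\be$ and then by equivariance for all. The product $(\al+w,\be)\mapsto\al\be+w(\be)$ is an orthogonal multiplication $(A\oplus W)\times B\to C$. It is a Clifford module since $\dim(A\oplus W)=\dim C$, and it satisfies \eqref{W}.
\end{proof}

It remains to decide which pairs \eqref{W} have co-homogeneity one. Give $\Cl(B)$ the scalar product $\tau(x^*y)$, where $*$ is the reversal. Call an even element $\varphi=\varphi^*$ a \emph{state} if $\tau(\varphi)=1$ and multiplication by $\varphi$ is positive semi-definite. The states form a compact convex set.

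\begin{Lem}\label{spinors}
Let $(S,W)$ satisfy \eqref{W}, and let $t$ be the restriction of $S$ to $A=W^\perp$. Then $\dim B\le\dim A$, and $t$ determines $(S,W)$. The manifold $\cH_t$ has co-homogeneity one if and only if $W$ is as in VI). All pairs in VI) satisfy \eqref{W}.

The pairs $(S,s)$ with $s\in S^+$, $|s|=1$, are up to isomorphism the pairs
\[
\bigl(\Cl(B)\sqrt\varphi\oplus S',\ \sqrt\varphi\bigr),
\]
where $\varphi$ is any state and $S'$ any Clifford module. Here $\varphi_s=\varphi$.
\end{Lem}
\begin{proof}
The last assertion is the Gelfand--Naimark--Segal construction. By definition $\varphi_s$ is a state, and $|xs|^2=\tau(x^*x\varphi_s)=|x\sqrt{\varphi_s}|^2$. So $xs\mapsto x\sqrt{\varphi_s}$ is an isomorphism of the cyclic submodules. Conversely, the square of $\sqrt\varphi$ is $\varphi$.

Let $s,s'$ be an orthonormal basis of a plane $W$ with $\dim BW=\dim B$. The equation $\be s'=(J\be)s$ defines an orthogonal map $J$ with $J\be\perp\be$, that is, a complex structure. The vectors $J\be+i\be$ annihilate $s+is'$, so this is a pure spinor. Conversely, every isotropic subspace of half dimension has this form for some $J$. The parts of a pure spinor thus satisfy $\be s'=(J\be)s$, so they are orthogonal, of equal length, and $Bs=Bs'$. For a line $W$ the equation $\dim BW=\dim B$ is automatic.

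If $\dim W=2$, both $\dim B$ and $\dim S^+$ are even. So \eqref{W} always implies $\dim B\le\dim A$. We have $D_\be=\be W$ and $C_1=BW=Bs$ for a unit vector $s\in W$. Identifying $C_1$ with $B$, the space $D_\be$ is the real or complex line through $\be$, and $B$ is not a single line. A real linear map preserving all these lines is a scalar. Hence
\[
W\cong\{w\in\mathrm{Hom}(B,C_1)\mid w(\be)\in D_\be\text{ for all }\be\neq0\}.
\]
So $t$ determines $(S,W)$, and $\mathrm{Aut}(t)$ is the stabilizer of $W$ in $\mathrm{Aut}(S)$.

We now apply Proposition \ref{rank2}. If $\dim W=2$, the group $\SU(B,J)\subset\Spin(B)$ fixes the pure spinor. It is transitive on the unit sphere of $C_1\cong B$ because $\dim B\ge4$. If $W=\R s$, an element of $\SO(B)$ extends to an automorphism of $S$ fixing $s$ if and only if it fixes $\varphi_s$. For the sufficiency, let it act on $\Cl(B)\sqrt{\varphi_s}$ by the induced algebra automorphism and on $S'$ by a lift to $\Spin(B)$. This gives the condition in VI).
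\end{proof}

\subsection{Proof of Theorem \ref{main}}

Propositions \ref{normal}--\ref{mult} and Lemma \ref{spinors} show that the list is exhaustive. Its members are complete by Lemma \ref{contr}, and we have seen that types I), II), III) and VI) have co-homogeneity one. In IV) the group $\SO(k)$ acts on $C_1=\R^k$. In V) we have $C_0=S^-$, since $\dim A'<\dim B$. The groups $\SO(l)$, $\SU(l)$, $\Sp(l)$, $\Spin(5)$, $\Spin(9)$ preserve the respective $t'$ and are transitive on the unit sphere of $C_1$. After lifting to $\Spin(B)$ they act on $S$ as well. So Proposition \ref{rank2} applies to IV) and V).

The rank is zero in I), one in II) and III), and two in IV)--VI). An isomorphism between two manifolds of positive rank can be composed with an automorphism so that it matches the subalgebras $\fa$ used above. It then permutes the weight spaces. After composing with an element of $\exp\fa$, it induces an isomorphism of the forms $t$, possibly exchanging $A$ and $B$. In rank one it preserves $\ga_0$.

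An exchange requires $\dim A=\dim B$. Assuming this dimension is positive, that happens only in the following cases: in III), in II) and IV) when $S$ is the multiplication of some $\K$, and in VI) when $(\dim B,\dim W)$ is $(3,1)$, $(7,1)$ or $(6,2)$. In each case the type and the dimensions determine the data. For VI) this holds because $\Spin(3)$, $\Spin(7)$ and $\Spin(6)=\SU(4)$ are transitive on the admissible $W$. The numbers $k$, $d$ and the vanishing of $t(\cdot,\cdot,\ga_0)$ are unchanged by the exchange, so it yields no further isomorphisms.

Finally, $t(\cdot,\cdot,\ga_0)$ vanishes in II) but not in III). In rank two, type IV) is characterized by $d=k$. If $d<k$, type VI) is characterized by $d=1$, or $d=2$ with $k$ even. In each type $t$ determines the data. For V) note that $S=(BC_0,C_0)$, and for VI) use Lemma \ref{spinors}. \qed

\section{Isometries of manifolds in the image of the q-map}

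We recall the metrics from \cite{FS,CHM}, see also \cite[Sect.\ 2]{CDJL}. The r-map of $\cH$ is the tube domain $\bar M=V+iU$, with points $X=y+ix$ and the complete K\"ahler metric
\[
g_{\bar M}=\tfrac14\bigl(g_U(dx,dx)+g_U(dy,dy)\bigr),\qquad g_U=-\partial^2\log h .
\]
The q-map space is $\bar N=\bar M\times\R^{>0}\times\R\times\R^{2n+4}$, with coordinates $(X,\rho,\phi,\zeta)$ and the complete metric
\begin{equation}\label{FS}
g_{\bar N}=g_{\bar M}+\frac{d\rho^2}{4\rho^2}+\frac{(d\phi+\Omega(\zeta,d\zeta))^2}{4\rho^2}+\frac{\hat H(d\zeta,d\zeta)}{2\rho}.
\end{equation}
Here $\Omega$ is the standard symplectic form. The positive definite matrix $\hat H$ depends only on $X$, and it determines the matrix
\[
\mathcal N=\overline{F''}+i\,\frac{(N_Fz)(N_Fz)^t}{z^tN_Fz},\qquad z=(1,X),
\]
where $F=h(z^1,\dots,z^{n+1})/z^0$ and $N_F=2\,\mathrm{Im}\,F''$ is invertible.

Define $\pi:\bar N\to\cH$ by $\pi=h(x)^{-1/3}x$. By \cite[App.\ A]{CDJL}, the preimages of the $G$-orbits are the orbits of a connected group of isometries. Theorem \ref{qk} follows from Theorem \ref{main} and the two propositions below.

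\subsection{Co-homogeneity of the isometry group}

The idea of restricting isometries of $\bar N$ to a copy of $\bar M$ appears, for homogeneous spaces, in \cite{DVV}.

\begin{Lem}\label{tube}
Every parallel orthogonal complex structure on $\bar M$ equals $\pm J$ on each de Rham factor, where $J$ is the standard one. Every Killing field of $\bar M$ is a sum of three Killing fields $v+LX+Q(X,X)$, where $v\in V$, $L\in\R\,\mathrm{id}\oplus\fg$, and $Q:V\times V\to V$ is symmetric and bilinear.
\end{Lem}
\begin{proof}
As $\bar U$ contains no line, bounded holomorphic functions separate the points of $\bar M$. They are constant on complete Ricci-flat K\"ahler manifolds \cite{Y}. So no de Rham factor of $\bar M$ is flat or hyper-K\"ahler, which gives the first claim. It follows that Killing fields are holomorphic.

By Kaup, Matsushima and Ochiai \cite{KMO}, a complete holomorphic vector field on $V+iU$ has the form $v+LX+Q(X,X)$ with real coefficients and $e^{sL}U=U$. The dilations of $\bar M$ are isometries, so the homogeneous parts of a Killing field are Killing fields. In particular $L$ preserves $g_U$. The function $d\log h_x(Lx)$ is then affine and homogeneous of degree zero, hence constant. This means $L\in\R\,\mathrm{id}\oplus\fg$.
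\end{proof}

\begin{Prop}
The co-homogeneity of $\mathrm{Isom}(\bar N)$ on $\bar N$ equals that of $\cH$.
\end{Prop}
\begin{proof}
By \eqref{FS} the projection $\bar N\to\bar M$ is a Riemannian submersion. The submanifolds $\bar M\times\{\mathrm{pt}\}$ are its horizontal leaves, so they are totally geodesic. The tangential part of a Killing field $Y$ of $\bar N$ along a leaf is therefore a Killing field $v+LX+Q(X,X)$ of $\bar M$. At $X=ip$, $p\in\cH$, its imaginary part is $Lp$. So $d\pi(Y)\in\fg p$ there. The orbit of $\mathrm{Isom}(\bar N)$ through this point thus has the dimension of $\pi^{-1}(Gp)$, and every orbit contains such a point.
\end{proof}

\subsection{Recovering the cubic potential}

Call a subalgebra of a real Lie algebra \emph{unipotent} if all its elements are ad-nilpotent. The maximal ones are the sums of the nilradical and a nilpotent Iwasawa subalgebra of a Levi factor. They are therefore conjugate under inner automorphisms, cf.\ \cite{M}.

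\begin{Prop}
Complete projective special real manifolds $\cH$, $\cH'$ with isometric q-map spaces are isomorphic.
\end{Prop}
\begin{proof}
\emph{Step 1: $\bar M$ and $\bar M'$ are isometric.} The Killing fields $\partial_\phi$ and $v-\Omega(v,\zeta)\partial_\phi$, $v\in\R^{2n+4}$, span a Heisenberg algebra. It is the derived algebra of its solvable extension by the Killing field $2\rho\partial_\rho+2\phi\partial_\phi+\zeta\partial_\zeta$. By Lie's theorem it lies in a maximal unipotent subalgebra $\fn$ of the Killing algebra of $\bar N$.

An element $Y$ of the centre of $\fn$ annihilates all scalar products of the Heisenberg fields. By \eqref{FS} it annihilates $\rho$, $\zeta$ and $\hat H$, hence also $\mathcal N$. Differentiating the identity $\mathcal Nz=F'$ gives
\[
(d\mathcal N)z=(F''-\mathcal N)\,dz=iN_F\Bigl(dz-\frac{z^tN_F\,dz}{z^tN_Fz}\,z\Bigr).
\]
As $dz^0=0$, we get $dX(Y)=0$. So $Y$ is a function times $\partial_\phi$, and Killing's equation makes this function constant. Thus the centre of $\fn$ is $\R\partial_\phi$.

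By conjugacy, an isometry $\bar N\to\bar N'$ can be chosen to preserve $\R\partial_\phi$. It then preserves $\rho=\frac12|\partial_\phi|^{-1}$ up to a constant factor. By \eqref{FS}, the kernel of the Hessian of $\log\rho$ meets $\ker d\rho$ exactly in $T\bar M$. So the isometry maps horizontal leaves onto horizontal leaves.

\emph{Step 2: $\cH\cong\cH'$.} Let $\fn$ now be a maximal unipotent subalgebra of the Killing algebra of $\bar M$ which contains the translations $V$. Let $Y=v+LX+Q(X,X)\in\fn$ and $x\in U$. The Killing field $Q(X,X)+Q(x,x)$ vanishes at $ix$, so its linearization $2iQ(x,\cdot)$ is semisimple. But $Q(x,\cdot)$ is nilpotent, because $[x,Y]\in\fn$. Hence $Q=0$, and $V$ is an abelian ideal of $\fn$. If $Y$ belongs to any abelian ideal, then $[Y,[Y,V]]=0$. So $L^2=0$, and $L=0$ by (P4). Thus $V$ is the largest abelian ideal of $\fn$.

By conjugacy there is an isometry $f:\bar M\to\bar M'$ with $f_*V=V'$. By Lemma \ref{tube} the parallel complex structure $f^*J'$ commutes with $J$, so it is a holomorphic matrix function of $X$. Being invariant under $V$, it is constant. Now $df$ is constant on $V$ and on $(f^*J')V$, so $f$ is affine. It induces an affine isometry $\bar f:(U,g_U)\to(U',g_{U'})$, which is linear since it maps vertex to vertex. The function $\log(h'\circ\bar f)-\log h$ is affine and homogeneous of degree zero, hence constant. So a multiple of $\bar f$ maps $\cH$ onto $\cH'$.
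\end{proof}

\subsection{Example: A one-parameter family of co-homogeneity one}\label{example}

Let $B=\bH$ and $S^\pm=\bH^2$, with product $\be\cdot(\al_1,\al_2)=(\be\al_1,\al_2\be)$. The volume element $\mathrm{vol}\in\Cl(B)$ acts on the two summands of $S^+$ with opposite signs. For $s=(\cos\theta,\sin\theta)$ and a suitable orientation we therefore have
\[
\varphi_s=1+\cos(2\theta)\,\mathrm{vol}.
\]
This element is fixed by $\SO(4)$, and $|\cos2\theta|$ is an invariant of $(S,\R s)$. The corresponding potential of type VI) is the restriction of
\[
abc-a|\al|^2-b|\be|^2-c|\ga|^2+2\ip{\be\al_1,\ga_1}+2\ip{\al_2\be,\ga_2}
\]
to the hyperplane $\cos\theta\,\mathrm{Re}\,\al_1+\sin\theta\,\mathrm{Re}\,\al_2=0$ in $\R^{23}$. By Theorems \ref{main} and \ref{qk}, the values $0\le\theta\le\pi/4$ give pairwise non-isometric complete quaternionic K\"ahler manifolds of dimension $92$. They all have the same scalar curvature, and their isometry groups have co-homogeneity one.

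\end{document}
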